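# A short proof of Schmidt's theorem on small orbits of polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt classified the plane curves that contain infinitely many pairs of points from the small orbit of a non-preperiodic algebraic point under a non-exceptional polynomial. We give a short proof that uses only Böttcher's theorem, Northcott's theorem, and textbook analysis and algebra. The archimedean case follows from Schwarz reflection and the maximum principle. The non-archimedean case is reduced to the archimedean one. The argument also extends the theorem to every field of characteristic zero.

## 1. Introduction

Let $f$ be a polynomial of degree $d\ge 2$ over an algebraically closed field of characteristic zero. Write $f^n$ for its $n$-th iterate, put $F=(f,f)$, and let $\Delta\subset\mathbb A^2$ be the diagonal. The *small orbit* of a point $\alpha$ is
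$$S_\alpha=\{\beta : f^n(\beta)=f^n(\alpha)\text{ for some }n\ge0\}.$$
The polynomial $f$ is *exceptional* if it is affinely conjugate to $z^d$ or to $\pm T_d$, where $T_d(t+t^{-1})=t^d+t^{-d}$. A plane curve is *fibral* if it is a horizontal or vertical line.

**Theorem A** (Schmidt [Sch, Theorem 1]). *Let $f\in\overline{\mathbb Q}[z]$ be non-exceptional of degree $d\ge2$, and let $\alpha\in\overline{\mathbb Q}$ be non-preperiodic for $f$. Let $C\subset\mathbb A^2$ be an irreducible curve that is not fibral. If $C\cap S_\alpha^2$ is infinite, then $F^n(C)=\Delta$ for some $n\ge 0$.*

Here irreducible means geometrically irreducible. The theorem follows for a curve that is only irreducible over a number field containing the coefficients of $f$, because its geometric components are Galois conjugate.

### Previous work

To my knowledge, the only existing proof is Schmidt's. It chooses a place at which the orbit of $\alpha$ escapes to infinity and treats three cases.

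- At a finite place [Sch, §4], it uses the transcendence of values of Mahler functions (Nishioka, Corvaja–Zannier), a functional transcendence theorem, auxiliary functions, and zero estimates from the Poisson–Jensen formula.
- At an infinite place with connected Julia set [Sch, §5], it uses an infinite sequence of reflections, Fatou's theorem on smooth Julia sets, results of Levin and Douady–Hubbard on symmetries of Julia sets, and the Medvedev–Scanlon classification of invariant curves.
- At an infinite place with disconnected Julia set [Sch, §6], it uses a separate monodromy analysis, and again Medvedev–Scanlon.

Saleh [Sal] and Saleh–Yap [SY, Theorem 3.1] have since proved further functional transcendence results for Böttcher coordinates. These build on Schmidt's arguments and do not replace them. Saleh also reports that the original proof of [Sch, Lemma 5.9] had a gap, which has been repaired.

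### What is new

We prove Theorem A without any of the results just listed, and without distinguishing connected from disconnected Julia sets. There are two main simplifications.

1. Over $\mathbb C$, one reflection and the maximum principle show that the Green functions of the two coordinates agree on an open subset of $C$ (Proposition 3). The theorem follows at once, with no classification of symmetries or invariant curves.
2. At a finite place, we show that the curves $F^n(C)$ have bounded degree. This gives identities of formal Laurent series, which we evaluate at a *complex* point. The complex case then finishes the proof (Proposition 6), so no transcendence theory is needed.

Replacing Northcott's theorem by a theorem of Benedetto gives the following extension, which I believe is also new.

**Theorem B.** *Theorem A holds with $\overline{\mathbb Q}$ replaced by any algebraically closed field of characteristic zero.*

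Several ideas come from earlier work. Localizing at an escaping place is Schmidt's idea. So are the reflection in an equipotential $\{g=r\}$ and the study of the boundary of the band $\{0<g<2r\}$. Lemma 1 is a one-sided variant of Fatou's theorem, proved by a classical kind of rescaling. Lemma 5 is a non-archimedean Manin–Mumford statement of a known type; compare [TV], [Ser] and [Pü]. The elementary degree formula in §4 also appears in [SY, §4]. All of these are proved below. We do not treat Schmidt's additional results on uniformity and grand orbits.

## 2. The Böttcher coordinate

After an affine conjugation we may assume that $f$ is monic, and we do so throughout. Write $f=z^d+a_1z^{d-1}+\dots+a_d$. Let $\mu$ be the group of roots of unity whose order divides a power of $d$. The facts in this section are standard.

There is a unique formal series $\Psi(w)=w^{-1}(1+B_1w+B_2w^2+\cdots)$ such that
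$$f(\Psi(w))=\Psi(w^d). \tag{1}$$
Indeed, comparing coefficients expresses $dB_n$ as an integer combination of the following terms:

- $B_{n/d}$, if $d\mid n$;
- products of at least two $B_j$ whose indices sum to $n$;
- $a_i$ times a product of $B_j$ whose indices sum to $n-i$, where $i\ge 1$.

In particular, $B_n\in\mathbb Q(a_1,\dots,a_d)$.

Let $k$ be $\mathbb C$ or a complete non-archimedean field of characteristic zero, and suppose $f\in k[z]$. Then $\Psi$ converges for small $w\neq0$. Over $\mathbb C$ this is Böttcher's theorem [Mil, §9]. In the non-archimedean case, choose $T\ge|d|^{-1}$ with $|a_i|\le |d|^2T^i$ for all $i$. The recursion then gives $|B_n|\le |d|\,T^n$ by induction.

Apply the inverse function theorem to $1/\Psi(w)=w+O(w^2)$. We obtain $R\in(0,1)$, depending on $k$, such that $\Psi$ converges and is injective on $\{w\in\bar k:0<|w|<R\}$. Moreover, every sufficiently large element of $k$ equals $\Psi(s)$ for some $s\in k$ with $0<|s|<R$. For any such $s$,
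$$S_{\Psi(s)}=\{\Psi(s\zeta):\zeta\in\mu\}. \tag{2}$$
This holds because the $d^n$ distinct points $\Psi(s\zeta)$ with $\zeta^{d^n}=1$ all solve the equation $f^n(z)=f^n(\Psi(s))$, which has degree $d^n$.

Over $\mathbb C$ we also use the Green function [Mil, §9]
$$g(z)=\lim_{n\to\infty}d^{-n}\log^+|f^n(z)|,\qquad g(\infty)=\infty.$$
It is continuous, and harmonic where $0<g<\infty$. It satisfies $g\circ f=d\cdot g$ and $g(z)=\log^+|z|+O(1)$. Take $R$ small and put $r_0=-\log R$. Then $\Psi$ maps $\{0<|w|<R\}$ biholomorphically onto $\{r_0<g<\infty\}$, and its inverse $\Phi$ satisfies
$$|\Phi|=e^{-g}. \tag{3}$$

## 3. The complex case

In this section $f\in\mathbb C[z]$.

**Lemma 1.** *Let $\chi$ be holomorphic on a disc centred at $0$. Suppose that $g(\chi(z))$ is positive for $\operatorname{Re}z>0$ and zero for $\operatorname{Re}z=0$. Then $f$ is exceptional.*

*Proof.* By Schwarz reflection, the restriction of $g\circ\chi$ to the right half-disc extends to a harmonic function on the disc that has the same sign as $\operatorname{Re}z$. Write this function as $\operatorname{Re}\lambda$, with $\lambda$ holomorphic and $\lambda(0)=0$. The sign condition forces $\lambda'(0)\ne0$. Taking $\lambda$ as the coordinate, we may assume that for some $\delta>0$,
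$$g(\chi(z))=\operatorname{Re}z\qquad(|z|<\delta,\ \operatorname{Re}z>0).$$

The function $\chi_n(z)=f^n(\chi(z/d^n))$ is holomorphic on the disc $|z|<d^n\delta$, and $g(\chi_n(z))=\operatorname{Re}z$ on the right half of this disc. On the part where $\operatorname{Re}z>r_0$, the function $e^z\Phi(\chi_n(z))$ has modulus $1$ by (3). It is therefore a constant $e^{-i\theta_n}$, with $0\le\theta_n<2\pi$. So for large $n$, the function $\chi_n(z-i\theta_n)$ continues $\Psi(e^{-z})$ holomorphically to the disc $|z|<d^n\delta-2\pi$.

Letting $n\to\infty$, we see that $\Psi(e^{-z})$ extends to an entire function, which is still $2\pi i$-periodic. Hence $\Psi$ extends holomorphically to $\mathbb C^*$, and (1) holds there.

By (1), the function $g(\Psi(w))/\log|w|$ is invariant under $w\mapsto w^d$. It is bounded on $2\le|w|\le2^d$, and hence on $|w|\ge2$. Thus $\Psi$ has polynomial growth at infinity, so it is a Laurent polynomial.

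Suppose that $\Psi$ has a pole of order $m\ge1$ at infinity. For large $w$,
$$g(\Psi(w))=\lim_{n\to\infty} d^{-n}\log|\Psi(w^{d^n})|=m\log|w|.$$
By (3), $w^m\Phi(\Psi(w))$ has modulus $1$, so it is a constant $c$. Therefore $\Psi(w)=\Psi(cw^{-m})$. Comparing pole orders at $0$ gives $m^2=1$.

So in all cases $\Psi(w)=w^{-1}+B_1+B_2w$. Conjugating $f$ by a translation, we may assume $B_1=0$. If $B_2=0$, then $f=z^d$. If $B_2=\beta^2\ne0$, then (1) with $w=t/\beta$ reads
$$f\big(\beta(t+t^{-1})\big)=\beta^dt^{-d}+\beta^{2-d}t^d.$$
Symmetry under $t\mapsto t^{-1}$ gives $\beta^d=\beta^{2-d}=\pm\beta$. Hence $\beta^{-1}f(\beta z)=\pm T_d(z)$. ∎

**From now on $f$ is non-exceptional.** We use Lemma 1 in the following form.

**Lemma 2.** *Let $W$ be an open subset of a Riemann surface $Y$, and let $0<c<\infty$. Let each of $\chi_1,\chi_2:Y\to\mathbb P^1$ be holomorphic or antiholomorphic. Suppose that $g\circ\chi_1$ and $g\circ\chi_2$ take values in $(0,c)$ on $W$ and in $\{0,c\}$ on $\partial W$. Then they agree on $\partial W$.*

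*Proof.* Suppose not. By symmetry there is $p\in\partial W$ with $g(\chi_1(p))=0$ and $g(\chi_2(p))=c$. Conjugating the complex structure of $Y$ if necessary, we may assume that $\chi_1$ is holomorphic.

Near $p$ the function $h=c-g\circ\chi_2$ is harmonic. Both $h$ and $g\circ\chi_1$ are positive on $W$, and by continuity both vanish on $\partial W$ near $p$. In particular $h$ is not constant near $p$. So $h=\operatorname{Re}z^m$, with $m\geq 1$, in a suitable small coordinate disc centred at $p$.

The $m$ open sectors on which $h>0$ do not meet $\partial W$, and at least one of them meets $W$. That sector is therefore contained in $W$, and its two sides lie in $\partial W$. At a point $q\neq p$ of one side, $z^m-z(q)^m$ is a local coordinate with real part $h$. In this coordinate $\chi_1$ satisfies the hypothesis of Lemma 1. This is a contradiction. ∎

**Proposition 3.** *Let $x,y$ be non-constant meromorphic functions on a compact connected Riemann surface $X$. Put $u=g\circ x$ and $v=g\circ y$, and let $0<r<\infty$. If $p_0$ is an accumulation point of the set $\{u=v=r\}$, then $u=v$ in a neighbourhood of $p_0$.*

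*Proof.* Near $p_0$ both $u$ and $v$ are harmonic and non-constant. In a suitable small coordinate disc centred at $p_0$ we have $u-r=\operatorname{Re}z^m$, so $\{u=r\}$ is a union of $m$ diameters. On one of these diameters, say $I$, the zeros of $v-r$ accumulate at $p_0$. By real analyticity, $u=v=r$ on all of $I$.

Let $\rho$ be the reflection of the disc in $I$. The reflection principle gives
$$u+u\circ\rho=2r,\qquad v+v\circ\rho=2r. \tag{4}$$
From here on the roles of $u$ and $v$ are symmetric. Let $\Omega$ be the component of $\{0<u<2r\}$ that contains $p_0$.

*Step 1: $0<v<2r$ on $\Omega$.*

Fix $0<\varepsilon<r$ and put $A=\{\varepsilon<u<2r-\varepsilon\}$. The components of these sets that contain $p_0$ exhaust $\Omega$ as $\varepsilon\to0$. So it suffices to prove the claim on the component of $A$ that contains $p_0$.

Choose $n$ with $d^n\varepsilon>r_0$, and define on $A$ the function
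$$\pi=e^{d^nr}\cdot(\Phi\circ f^n\circ x),\qquad\text{so that}\qquad \log|\pi|=d^n(r-u).$$
Since $f^n\circ x:X\to\mathbb P^1$ is proper, $\pi$ is a proper holomorphic map from $A$ onto the annulus $\{w:|\log|w||<d^n(r-\varepsilon)\}$. This annulus is stable under $w\mapsto1/\bar w$.

Let $A'$ denote $A$ with the conjugate complex structure, and consider the analytic curve
$$Z=\{(p,q)\in A\times A' : \pi(p)\,\overline{\pi(q)}=1\}.$$
Its first projection to $A$ is proper, because $\pi$ is proper. The curve $Z$ contains the graph of $\rho$ near $p_0$, since $\pi(p)\overline{\pi(\rho(p))}$ is holomorphic in $p$ and equals $1$ on $I$.

Let $Y$ be the normalization of the irreducible component of $Z$ that contains this graph. In other words, $Y$ is the Riemann surface of the analytic continuation of $\rho$. It is connected. The first projection $\sigma_1:Y\to A$ is holomorphic, and the second projection $\sigma_2:Y\to A$ is antiholomorphic. Since $\sigma_1$ is proper and open, its image is the component of $A$ that contains $p_0$.

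Put $v_i=v\circ\sigma_i$ for $i=1,2$. Let $W\subset Y$ be the component of $\{0<v_1<\infty,\ 0<v_2<\infty\}$ that contains the graph of $\rho$ near $p_0$. Both $v_i$ are harmonic on $W$, so (4) and the identity theorem give
$$v_1+v_2=2r\quad\text{on the closure of } W.$$
Thus both $v_i$ take values in $(0,2r)$ on $W$. At any point of $\partial W$ one of them is $0$, and then the other is $2r$. By Lemma 2, applied with $\chi_i=y\circ\sigma_i$, there is no such point. Hence $W=Y$, and so $0<v<2r$ on $\sigma_1(Y)$. This proves Step 1.

*Step 2: $u=v$ on $\Omega$.*

By Step 1 and its symmetric counterpart, $\Omega$ is also the component of $\{0<v<2r\}$ that contains $p_0$. So both $u$ and $v$ take values in $\{0,2r\}$ on $\partial\Omega$. By Lemma 2, $u=v$ on $\partial\Omega$.

The function $u-v$ is harmonic on $\Omega$ and continuous on its compact closure. The boundary $\partial\Omega$ is non-empty, since $x$ has a pole. The maximum principle gives $u=v$ on $\Omega$. ∎

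**Corollary 4.** *Let $\alpha=\Psi(s)$, where $s\in\mathbb C$ and $0<|s|<R$. Let $C\subset\mathbb C^2$ be an irreducible non-fibral curve such that $C\cap S_\alpha^2$ is infinite. Then $F^n(C)=\Delta$ for some $n$.*

*Proof.* Let $X$ be the smooth projective model of $C$, with coordinate functions $x,y$. The points of $X$ lying over $C\cap S_\alpha^2$ accumulate at some $p_0\in X$. By (2) and (3), at each of these points
$$g(x)=g(y)=-\log|s|>r_0\qquad\text{and}\qquad \Phi(y)/\Phi(x)\in\mu .$$
By Proposition 3, the holomorphic function $\Phi(y)/\Phi(x)$ has modulus $1$ near $p_0$. It is therefore constant there, and its value $\zeta$ lies in $\mu$.

Choose $n$ with $\zeta^{d^n}=1$. By (1), $f^n(x)=f^n(y)$ near $p_0$, and hence on all of $X$. Since $F^n$ is a finite map, $F^n(C)=\Delta$. ∎

Nothing in Corollary 4 is required to be defined over $\overline{\mathbb Q}$. The next section uses this freedom.

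## 4. The non-archimedean case

Let $k$ be a complete non-archimedean field of characteristic zero with the following property:

$(*)$ *Every finite extension of $k$ contains only finitely many roots of unity.*

Finite extensions of $\mathbb Q_p$ have this property. For $e\in\mathbb Z^m$ we write $w^e=w_1^{e_1}\cdots w_m^{e_m}$.

**Lemma 5.** *Let $G=\sum_{e\in\mathbb Z^m}c_ew^e$ be a non-zero series with $c_e\in k$ and $c_e\to0$. There is a finite set $E\subset\mathbb Z^m\setminus\{0\}$ such that every zero $\zeta\in\mu^m$ of $G$ satisfies $\zeta^e=1$ for some $e\in E$. In particular, if $m=1$, then $G$ has only finitely many zeros in $\mu$.*

*Proof.* Enlarge $k$ so that it contains all $4d$-th roots of unity. We first show that every $\xi\in\mu\setminus k$ has trace zero over $k$.

Let $n>1$ be the order of $\xi$ modulo $k^*$. Any prime $\ell\mid n$ divides $d$, so $k$ contains the $\ell$-th roots of unity. Hence $\xi^n$ is not an $\ell$-th power in $k$, since otherwise $\xi^{n/\ell}\in k$. Over a field containing $\sqrt{-1}$, a binomial $z^n-a$ is irreducible provided $a$ is not an $\ell$-th power for any prime $\ell\mid n$ [Lan, Ch. VI, Theorem 9.1]. So $z^n-\xi^n$ is the minimal polynomial of $\xi$, and the trace of $\xi$ is zero.

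Multiplying $G$ by a monomial, we may assume $c_0\ne0$. Suppose that $G(\zeta)=0$ with $\zeta\in\mu^m$. Apply the trace from $k(\zeta)$ to $k$, which is continuous, and divide by the degree. This gives
$$\sum_{e\,:\,\zeta^e\in k}c_e\zeta^e=0 .$$
By the ultrametric inequality, there is some $e\ne0$ with $\zeta^e\in k$ and $|c_e|\ge|c_0|$. Then $\zeta^{Me}=1$, where $M$ is the number of roots of unity in $k$. So the finite set $E=\{Me : e\ne0,\ |c_e|\ge|c_0|\}$ has the required property. ∎

**Proposition 6.** *Let $K\subset k$ be a finitely generated extension of $\mathbb Q$ over which $f$, $\alpha$ and an irreducible non-fibral curve $C$ are defined. Suppose that $\alpha=\Psi(s)$ with $s\in k$ and $0<|s|<R$. If $C\cap S_\alpha^2$ is infinite, then $F^n(C)=\Delta$ for some $n$.*

*Proof.* Let $\overline K$ be the algebraic closure of $K$ in $\bar k$.

*Step 1: a one-parameter family of points on $C$.*

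Let $P=0$ be an equation of $C$ over $K$. The Laurent series
$$G(w_1,w_2)=P(\Psi(sw_1),\Psi(sw_2))$$
has coefficients in $k$ that tend to $0$. It is non-zero, because $S_\alpha^2$ is Zariski dense by (2). It has infinitely many zeros $(\zeta_1,\zeta_2)\in\mu^2$, again by (2).

By Lemma 5, infinitely many of these zeros satisfy the same relation $\zeta^e=1$. Write $e$ as a multiple of $(b,-a)$, with $a,b$ coprime integers. Then infinitely many of the zeros have the same value of $\zeta_1^b\zeta_2^{-a}$. Fix one of them, $\eta=(\eta_1,\eta_2)$. Since $a,b$ are coprime, the others have the form $(\eta_1t^a,\eta_2t^b)$ with $t\in\mu$. By Lemma 5 in one variable over $k(\eta)$, the series $G(\eta_1t^a,\eta_2t^b)$ is identically zero. Thus
$$\big(\Psi(s\eta_1t^a),\Psi(s\eta_2t^b)\big)\in C\qquad\text{for all }t\in\mu .$$
Since $C$ is not fibral, $ab\ne0$.

Choose $n$ with $\eta_1^{d^n}=\eta_2^{d^n}=1$, and replace $(C,\alpha,s)$ by $(F^n(C),f^n(\alpha),s^{d^n})$. The map $t\mapsto t^d$ is surjective on $\mu$. So, with the notation
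$$Q_w(t)=\big(\Psi(wt^a),\Psi(wt^b)\big),$$
we now have $Q_s(t)\in C$ for all $t\in\mu$. It suffices to prove that $a=b$, since then $C=\Delta$.

*Step 2: the curves $C_n=F^n(C)$ have bounded degree.*

The map $t\mapsto Q_s(t)$ is injective on $\mu$, and (1) gives
$$F^n(Q_s(t))=Q_{s^{d^n}}(t^{d^n}). \tag{5}$$
So the map $F^n:C\to C_n$ has infinitely many fibres with at least $d^n$ points. Its degree $\delta_n$ is therefore at least $d^n$. From $x\circ F^n=f^n\circ x$ we get
$$\delta_n\deg(x|_{C_n})=d^n\deg(x|_C).$$
Hence $\deg(x|_{C_n})\le\deg(x|_C)$, and likewise for $y$. So there is an integer $D$ such that every $C_n$ is defined by a polynomial of degree at most $D$ in each variable.

*Step 3: transfer to $\mathbb C$.*

Put $N=(D+1)^2$. For any $t_1,\dots,t_N\in\mu$, consider the $N\times N$ determinant
$$\Theta(w)=\det\Big(\Psi(wt_l^a)^i\,\Psi(wt_l^b)^j\Big)\in\overline K((w)),$$
whose rows are indexed by the pairs $(i,j)$ with $0\le i,j\le D$ and whose columns are indexed by $1\le l\le N$. This series converges in $\bar k$ for $0<|w|<R$.

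By (5), the points $Q_{s^{d^n}}(t_l)$ all lie on $C_n$. By Step 2, the equation of $C_n$ gives a linear relation among the rows at $w=s^{d^n}$. So $\Theta(s^{d^n})=0$ for every $n$. These zeros tend to $0$, where $\Theta$ has at most a pole. Hence $\Theta=0$ *as a formal Laurent series*.

Now embed $\overline K$ in $\mathbb C$. The polynomial $f$ remains non-exceptional, and the same formal series $\Psi$ converges near $0$ for the complex absolute value. Choose a small complex number $w_0\ne0$. All the determinants $\Theta$ vanish at $w_0$. So the vectors $(x^iy^j)_{0\le i,j\le D}$, evaluated at the complex points $Q_{w_0}(t)$ with $t\in\mu$, span a proper subspace of $\mathbb C^N$. In other words, these points all lie on a complex algebraic curve.

Some irreducible component $C'$ of that curve contains infinitely many of them. It is not fibral, because $ab\ne0$. By (2), the points $Q_{w_0}(t)$ lie in $S_{\Psi(w_0)}^2$. So Corollary 4 gives $F^n(C')=\Delta$ for some $n$. By (1) and the injectivity of $\Psi$, we obtain $t^{ad^n}=t^{bd^n}$ for infinitely many $t\in\mu$. Therefore $a=b$. ∎

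## 5. Proofs of the theorems

**Proof of Theorem A.** The curve $C$ contains infinitely many algebraic points, so it is defined over $\overline{\mathbb Q}$. Let $K$ be a number field over which the monic polynomial $f$, the point $\alpha$ and the curve $C$ are defined.

The forward orbit of $\alpha$ is integral outside a fixed finite set of places of $K$. If it were bounded at each place of that set, it would have bounded height. It would then be finite by Northcott's theorem, contrary to hypothesis. So the orbit is unbounded at some place. Let $k$ be $\mathbb C$ if this place is archimedean, and the completion of $K$ otherwise.

We may replace $(C,\alpha)$ by $(F^n(C),f^n(\alpha))$ for any $n$. The hypotheses are preserved, because $F^n$ is finite and $f^n(S_\alpha)\subset S_{f^n(\alpha)}$. The conclusion for $F^n(C)$ implies the conclusion for $C$. So we may assume that $|\alpha|$ is large, and hence that $\alpha=\Psi(s)$ with $s\in k$ and $0<|s|<R$. Now apply Corollary 4 or Proposition 6. ∎

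For Theorem B only, we use the following result.

**Theorem** (Benedetto [Ben]). *Let $K$ be a function field in one variable over a field $K_0$. Let $f\in K[z]$ have degree at least $2$, and suppose that $f$ is not affinely conjugate over $\overline K$ to a polynomial over $\overline{K_0}$. Then every point of $K$ of canonical height zero is preperiodic.*

**Proof of Theorem B.** Conjugate $f$ so that it is monic and centred, that is, $a_1=0$. If $\alpha$ and all the $a_i$ are algebraic numbers, Theorem A applies.

Otherwise, let $K$ be a finitely generated field over which $f$, $\alpha$ and $C$ are defined. Choose a transcendence basis $\tau_1,\dots,\tau_m$ of $K/\mathbb Q$ with $\tau_1\in\{\alpha,a_2,\dots,a_d\}$. Let $K_0$ be the algebraic closure of $\mathbb Q(\tau_2,\dots,\tau_m)$ in $K$. Then $K/K_0$ is a function field in one variable. We claim that the orbit of $\alpha$ is unbounded at one of its places.

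If $f\in K_0[z]$, then $\alpha\notin K_0$, and any pole of $\alpha$ is such a place. Suppose instead that $f\notin K_0[z]$. The monic centred form of a polynomial is unique up to conjugation by $z\mapsto\omega z$ with $\omega^{d-1}=1$. So $f$ is not conjugate to a polynomial over $\overline{K_0}$, and $\alpha$ has positive canonical height by Benedetto's theorem. Its orbit therefore has unbounded height, and, as in the previous proof, it is unbounded at some place. This proves the claim.

Let $k$ be the completion of $K$ at that place. The roots of unity in a finite extension of $k$ inject into its residue field, which is finitely generated over $\mathbb Q$. So $k$ satisfies $(*)$. Replace $(C,\alpha)$ by a suitable iterate as before, and apply Proposition 6. ∎

## References

[Ben] R. L. Benedetto, *Heights and preperiodic points of polynomials over function fields*, Int. Math. Res. Not. (2005); arXiv:math/0510444.

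[Lan] S. Lang, *Algebra*, revised 3rd ed., Graduate Texts in Mathematics 211, Springer, 2002.

[Mil] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Annals of Mathematics Studies 160, Princeton University Press, 2006.

[Pü] C. Pütz, *Counting roots of unity on the graphs of Laurent series over non-Archimedean local fields*, arXiv:2512.00982.

[Sal] S. Saleh, *Bialgebraic geometry of Böttcher coordinates*, arXiv:2606.24553.

[SY] S. Saleh and J. W. Yap, *Degree growth of iterates of curves and likely intersections*, arXiv:2609.20580.

[Sch] H. Schmidt, *Polynomial dynamics and local analysis of small and grand orbits*, Compos. Math. 159 (2023); arXiv:2009.07609.

[Ser] V. Serban, *An infinitesimal $p$-adic multiplicative Manin–Mumford conjecture*, arXiv:1607.01428.

[TV] J. Tate and J. F. Voloch, *Linear forms in $p$-adic roots of unity*, Int. Math. Res. Not. (1996), no. 12, 589–601.
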